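\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\lab}{\operatorname{lab}}
\newcommand{\Pack}{\textup{\textsc{Clique Packing}}}
\newcommand{\Part}{\textup{\textsc{Clique Partition}}}
\newcommand{\MCC}{\textup{\textsc{Multi-Colored Clique}}}
\newcommand{\VSS}{\textup{\textsc{Vector Subset Sum}}}
\newcommand{\problemdef}[3]{\begin{center}\fbox{\parbox{.93\textwidth}{#1\\
\textbf{Input:} #2\\ \textbf{Question:} #3}}\end{center}}

\title{A short proof of the tight bounds for clique-packing\\ parameterized by clique-width}
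\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $d$-\Pack{} problem asks for $t$ disjoint cliques on $d$ vertices in a given graph; in $d$-\Part{} the cliques must cover all vertices. For every fixed $d\geq3$, Bojikian and Kratsch (2026) proved that the packing problem is solvable in time $n^{\Oh(k^{d-1})}$ from a $k$-expression, and that the partition problem is $W[1]$-hard and has no $n^{o(k^{d-1})}$ time algorithm under the Exponential-Time Hypothesis (ETH), even given a linear $k$-expression. We give short proofs of both results. For the lower bound, we express \MCC{} by four linear equations per color and represent each variable by one even cycle of cliques. For the upper bound, we work directly on the given expression, with a single nontrivial transition.
\end{abstract}

\section{Introduction}

Clique-width measures how many vertex labels are needed to assemble a graph by a few simple operations. Problems definable in monadic second-order logic with quantification over vertex sets can be solved in time $f(k)\cdot n^{\Oh(1)}$ from an expression with $k$ labels~\cite{CMR}. For several other basic problems the exponent of $n$ appears to grow with $k$, and one would like to know how fast. Under ETH,\footnote{ETH states that, for some $c>1$, \textsc{3-SAT} with $n$ variables has no $\Oh(c^n)$ time algorithm. Dhar et al.~\cite{DRW} mention a recently claimed refutation of ETH, which we have not examined and do not use. Our reduction is unconditional: it turns any algorithm with the running time in Theorem~\ref{theo:lb} into an $f'(r)\cdot n^{o(r)}$ time algorithm for \MCC{} with $r$ colors.} the optimal exponent is $\Theta(k)$ for \textsc{Max-Cut} and \textsc{Edge Dominating Set}~\cite{FGLS}, and $2^{\Theta(k)}$ for \textsc{Graph Coloring}~\cite{FGLSZ}.

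Bojikian and Kratsch~\cite{BK} showed that polynomials of all higher degrees occur too: for packing cliques of size $d\geq3$, the optimal exponent is $\Theta(k^{d-1})$. Their reduction from \MCC{} builds a grid with a row for each color and a column for each pair of colors. Id gadgets and cuts carry the choice of a vertex along a row. In each column, edge gadgets and a selection gadget test one adjacency. Further edges are then added to make the clique-width small, and an expression is built column by column.

\paragraph{Our results.}
We give simpler proofs of the two theorems of~\cite{BK}. The only external result we use is the standard hardness of \MCC{}, which is also the starting point there.

\begin{theorem}\label{theo:ub}
Fix $d\geq3$. Given an $n$-vertex graph with a $k$-expression, $d$-\Pack{} can be decided in time $n^{\Oh(k^{d-1})}$.
\end{theorem}

We count small cliques by their labels, as in~\cite{BK}, but let partial solutions use all edges of the \emph{final} graph. Join nodes then require no work, and a union node is handled by closing a set of vectors under one operation. This removes the translation to NLC-expressions, the second set of labels, and the inner induction over auxiliary tables.

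\begin{theorem}\label{theo:lb}
Fix $d\geq3$. On $n$-vertex graphs given with a linear $k$-expression, $d$-\Part{} is $W[1]$-hard parameterized by $k$. Unless ETH fails, it has no algorithm with running time $f(k)\cdot n^{o(k^{d-1})}$ for any computable function $f$.
\end{theorem}

The main simplification is that the grid is unnecessary. With $\Oh(k)$ labels one can address $k^{d-1}$ separate supplies of $(d-1)$-cliques, and using up a supply exactly is a linear equation. Four equations per color already express \MCC{}. Thus no choice has to be copied or propagated. Our graph consists of disjoint $(d-1)$-cliques and one cyclic gadget per variable, with no edges between different cyclic gadgets.

\paragraph{Related work.}
Two ideas are taken from~\cite{BK}: recording the labels of only those cliques that have fewer than $d$ vertices, and addressing $(d-1)$-cliques by $(d-1)$-sets of labels. Our cyclic gadget is the truth-setting component in the textbook reduction to \textsc{3-Dimensional Matching}~\cite[Section~3.1.2]{GJ}, with some vertices enlarged to cliques. The two perfect matchings of an even cycle are also the basis of the selection gadget in~\cite{BK}, which in turn draws on~\cite{BCK}.

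Our intermediate problem is \VSS{}, whose hardness is known. Ganian et al.~\cite{GOR} prove $W[1]$-hardness for unary input, and bounds under ETH and its strong form appear in~\cite{EHKKLO} and~\cite{BDW}. We include a short reduction that gives all we need at once. It follows Abboud et al.~\cite{ALW}, who check that the selected edges agree on a vertex by means of average-free sets, which go back to Behrend's convexity argument~\cite{Behrend}. The form of this check that we use, with a sum and a sum of squares, also appears in~\cite[Appendix~D.3]{Geo}. Those two reductions have coordinates for all pairs of colors. We count degrees instead, which keeps the dimension linear. Our contribution is the direct route from such equations to clique partitions, together with the shorter algorithm.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation. Theorem~\ref{theo:ub} is proved in Section~\ref{sec:ub} and Theorem~\ref{theo:lb} in Section~\ref{sec:lb}; these sections can be read independently. Section~\ref{sec:conclusion} contains closing remarks.

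\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple. We write $\N=\{0,1,\dots\}$, $[n]=\{1,\dots,n\}$ and $[n]_0=[n]\cup\{0\}$. The integer $d\geq3$ is fixed, and hidden constants may depend on it. A \emph{$d$-clique} is a set of $d$ pairwise adjacent vertices.

\problemdef{$d$-\Pack}{A graph $G$ and $t\in\N$.}{Does $G$ have $t$ pairwise disjoint $d$-cliques?}

The problem $d$-\Part{} is the case $|V(G)|=dt$. See~\cite{Book} for parameterized reductions and the class $W[1]$.

\paragraph{Clique expressions.}
A \emph{$k$-expression} builds a graph whose vertices carry labels from $[k]$ by four operations:
\begin{itemize}
\item \emph{introduce} a single vertex with a label $i$;
\item \emph{relabel} all vertices of label $i$ to $j$;
\item \emph{join} two labels $i\neq j$, making all vertices of label $i$ adjacent to all of label $j$;
\item take the disjoint \emph{union} of two labeled graphs.
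\end{itemize}
It is \emph{linear} if one operand of each union is an introduce operation. The \emph{(linear) clique-width} of $G$ is the least $k$ for which some (linear) $k$-expression builds $G$. As usual, input expressions have size polynomial in $|V(G)|$. For a node $x$ of the syntax tree, let $V_x$ be the vertex set of the graph built at $x$, and let $\lab_x\colon V_x\to[k]$ be its labeling.

\begin{observation}\label{obs:join}
In an expression for $G$, let $x$ be a union node with children $y,z$, and let $u\in V_y$ and $v\in V_z$ be adjacent in $G$. Then every vertex of $V_x$ with label $\lab_x(u)$ is adjacent in $G$ to every vertex of $V_x$ with label $\lab_x(v)$.
\end{observation}

\begin{proof}
The edge $uv$ is created by a join above $x$. Vertices that share a label at $x$ still share a label at that join, so it creates all the stated edges.
\end{proof}

\section{Upper Bound}\label{sec:ub}

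Let $(G,t)$ be an instance with $n\geq2$ vertices, given with a $k$-expression. Throughout this section, adjacency refers to the final graph $G$.

Let $\M$ be the family of nonempty multisets over $[k]$ of size at most $d-1$. For $M\in\M$, let $e_M\in\N^{\M}$ be the corresponding unit vector. For a multiset $M$ of size $d$, put $e_M=0$. We write $M+M'$ for the union of multisets, with multiplicities added.

\begin{definition}
A \emph{partial solution} at a node $x$ is a partition $P$ of $V_x$ into cliques of $G$ with at most $d$ vertices each. The \emph{type} $\lab_x(C)$ of a part $C$ is the multiset of its labels at $x$. The \emph{state} of $P$ is the vector $\sum_{C\in P}e_{\lab_x(C)}$.
\end{definition}

A partial solution with state $s$ has exactly $\sum_{M\in\M}|M|\,s(M)$ vertices outside its $d$-cliques. Since any packing can be completed to a partition by singletons, we obtain the following.

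\begin{observation}\label{obs:root}
The answer for $(G,t)$ is yes if and only if some partial solution at the root has a state $s$ with $\sum_{M\in\M}|M|\,s(M)\leq n-dt$.
\end{observation}

\begin{definition}
Types $M,M'\in\M$ are \emph{compatible} at $x$ if $|M|+|M'|\leq d$ and every vertex of $V_x$ with a label in $M$ is adjacent to every vertex of $V_x$ with a label in $M'$. For such types, a \emph{merge} at $x$ replaces a vector $s\geq e_M+e_{M'}$ by $s-e_M-e_{M'}+e_{M+M'}$.
\end{definition}

\begin{algorithm}\label{alg}
Compute a set $T_x\subseteq\N^{\M}$ for each node $x$, from the leaves to the root.
\begin{itemize}
\item If $x$ introduces a vertex with label $i$, then $T_x=\{e_{\{i\}}\}$.
\item If $x$ relabels $i$ to $j$ and has child $y$, then $T_x=\{\sum_{M\in\M}s(M)\,e_{M_{i\to j}} : s\in T_y\}$, where $M_{i\to j}$ is $M$ with every $i$ changed to $j$.
\item If $x$ is a join with child $y$, then $T_x=T_y$.
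\item If $x$ is a union with children $y,z$, then $T_x$ is the closure of $\{s+s' : s\in T_y,\ s'\in T_z\}$ under merges at $x$.
\end{itemize}
\end{algorithm}

\begin{lemma}\label{lem:correct}
For every node $x$, the set $T_x$ is the set of states of the partial solutions at $x$.
\end{lemma}

\begin{proof}
We use induction on the syntax tree. An introduce node has only one partial solution. A relabel or join node has the same partial solutions as its child, and only a relabeling changes their types, in the way stated. So let $x$ be a union node with children $y,z$.

Partial solutions at $y$ and $z$ together form one at $x$, and their states add up. If a merge of $M$ and $M'$ applies to the state of a partial solution at $x$, then this solution has two distinct parts of types $M$ and $M'$. Their union is a clique of size at most $d$, and uniting them realizes the merge. Hence every vector in $T_x$ is the state of a partial solution.

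Conversely, let $P$ be a partial solution at $x$. Split every part $C$ that meets both $V_y$ and $V_z$ into $C\cap V_y$ and $C\cap V_z$. This gives partial solutions at $y$ and $z$, with states $s\in T_y$ and $s'\in T_z$. By Observation~\ref{obs:join}, the two pieces of each split part have compatible types. Restoring these parts one at a time is therefore a sequence of merges from $s+s'$ to the state of $P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:ub}]
Run Algorithm~\ref{alg} and apply Observation~\ref{obs:root} to the set at the root. This is correct by Lemma~\ref{lem:correct}. Since $|\M|\leq(k+1)^{d-1}$ and states have entries in $[n]_0$, each $T_x$ has at most $N=(n+1)^{|\M|}=n^{\Oh(k^{d-1})}$ elements. At a union node, we form at most $N^2$ sums and find their closure by breadth-first search, trying at most $|\M|^2$ merges for each vector reached. Compatibility is tested directly in $G$. Thus a union node takes time polynomial in $N$, as do the other nodes.
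\end{proof}

\section{Lower Bound}\label{sec:lb}

We reduce from the following problem.

\problemdef{\MCC}{A graph $H$ and a partition of $V(H)$ into nonempty sets $V_1,\dots,V_r$.}{Are there pairwise adjacent vertices $u_1\in V_1,\dots,u_r\in V_r$?}

\begin{lemma}[{see \cite[Chapters 13 and 14]{Book} and \cite[Theorem 5.2]{LMS}}]\label{lem:mcc}
\MCC{} is $W[1]$-hard parameterized by $r$. Under ETH, it cannot be solved in time $f(r)\cdot|V(H)|^{o(r)}$ for any computable function $f$.
\end{lemma}

The first step is to write this problem as a system of few equations.

\problemdef{\VSS}{A matrix $A=(a_{ij})\in\N^{m\times\ell}$ and a vector $b\in\N^m$, in unary, where $m,\ell\geq1$.}{Is there $x\in\{0,1\}^\ell$ with $Ax=b$?}

\begin{lemma}\label{lem:equations}
An instance of \MCC{} with $r$ colors can be transformed in polynomial time into an equivalent instance of \VSS{} with $m=4r$.
\end{lemma}

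\begin{proof}
Identify $V(H)$ with $[n]$. Take a $0/1$-variable $z_v$ for each vertex and a $0/1$-variable $y_e$ for each edge. For each color $c\in[r]$, impose the four equations
\begin{align}
\sum_{v\in V_c}z_v&=|V_c|-1,\label{eq:one}\\
\sum_{v\in V_c}v^p\Bigl((r-1)z_v+\sum_{e\ni v}y_e\Bigr)&=(r-1)\sum_{v\in V_c}v^p\qquad(p=0,1,2).\label{eq:moments}
\end{align}
All coefficients and right-hand sides are nonnegative integers of value $\Oh(n^4)$, so the system can be written in unary in polynomial time.

Equation~\eqref{eq:one} says that exactly one vertex $u_c\in V_c$ has $z_{u_c}=0$. Given this, and writing $F=\{e:y_e=1\}$, the equations~\eqref{eq:moments} are equivalent to
\begin{equation}\label{eq:degrees}
\sum_{v\in V_c}v^p\deg_F(v)=(r-1)\,u_c^p\qquad(p=0,1,2).
\end{equation}
A multi-colored clique $\{u_1,\dots,u_r\}$ with edge set $F$ satisfies~\eqref{eq:degrees}. Conversely, \eqref{eq:degrees} implies
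\[
\sum_{v\in V_c}(v-u_c)^2\deg_F(v)=(r-1)(u_c^2-2u_c^2+u_c^2)=0.
\]
Hence $\deg_F(v)=0$ for all $v\in V_c\setminus\{u_c\}$, and the case $p=0$ gives $\deg_F(u_c)=r-1$. So $F$ is the edge set of an $(r-1)$-regular simple graph on $\{u_1,\dots,u_r\}$, which must be complete.
\end{proof}

The second step turns an arbitrary instance $(A,b)$ of \VSS{} into a graph $G$. Put
\[
w=2+\sum_{i\in[m]}\sum_{j\in[\ell]}a_{ij}+\sum_{i\in[m]}b_i,\qquad
b_0=\ell w-\sum_{i\in[m]}b_i\geq0,\qquad
q=(d-1)\bigl\lceil(m+1)^{1/(d-1)}\bigr\rceil.
\]
Fix distinct sets $L_0,\dots,L_m\subseteq[q]$ of size $d-1$. There are enough such sets, as one sees by dividing $[q]$ into $d-1$ equal groups and taking one element from each. An index $i\in[m]$ will stand for the $i$-th equation, while the index $0$ serves as padding.

\paragraph{Target cliques.}
For each $i\in[m]_0$, create $b_i$ new $(d-1)$-cliques, the \emph{target cliques of index $i$}. Label the vertices of each of them bijectively by $L_i$. In total there are $\ell w$ target cliques, with no edges between them.

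\paragraph{Switch gadgets.}
For each $j\in[\ell]$, create a \emph{switch} as follows. Take disjoint cliques $B_1,\dots,B_{2w}$, called \emph{blocks}, where $|B_h|=1$ for odd $h$ and $|B_h|=d-2$ for even $h$. Subscripts are read modulo $2w$. For each $h\in[2w]$, add a vertex $\tau_h$, called a \emph{tip}, and turn
\[
Q_h=B_h\cup B_{h+1}\cup\{\tau_h\}
\]
into a $d$-clique. For $d=3$, a switch is just an even cycle with a triangle on each edge.

For each $i\in[m]$, give the \emph{index} $i$ to exactly $a_{ij}$ of the tips $\tau_h$ with odd $h$, using each tip at most once. This is possible since $w\geq\sum_i a_{ij}$. All other tips of the switch get the index $0$.

Finally, for each $i\in[m]_0$, make every tip of index $i$ adjacent to all vertices of target cliques whose label lies in $L_i$. This completes $G$, which has $2d\ell w$ vertices.

\begin{lemma}\label{lem:cliques}
The $d$-cliques of $G$ are exactly the sets $Q_h$ of the switches and the sets formed by a tip and a target clique of the same index.
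\end{lemma}

\begin{proof}
Since $2w\geq4$, a clique without tips lies in a target clique or in two consecutive blocks, and each of these sets has $d-1$ vertices. The tips are pairwise nonadjacent. Hence a $d$-clique consists of one such set and one tip. The only tip adjacent to all of $B_h\cup B_{h+1}$ is $\tau_h$. A tip of index $i$ is adjacent to all of a target clique of index $i'$ if and only if $L_{i'}\subseteq L_i$, that is, $i'=i$.
\end{proof}

\begin{lemma}\label{lem:equiv}
The graph $G$ has a partition into $d$-cliques if and only if $Ax=b$ for some $x\in\{0,1\}^\ell$.
\end{lemma}

\begin{proof}
For $x\in\{0,1\}^\ell$, let $\Q(x)$ be the family that contains, from the $j$-th switch, the sets $Q_h$ with even $h$ if $x_j=1$, and those with odd $h$ if $x_j=0$. These cliques are disjoint and cover all blocks. They leave uncovered the $\ell w$ target cliques and $\ell w$ tips. For each $i\in[m]$, exactly $(Ax)_i$ of these tips have index $i$.

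By Lemma~\ref{lem:cliques}, the family $\Q(x)$ extends to a partition into $d$-cliques if and only if every index has as many uncovered tips as target cliques. For the indices in $[m]$ this says $Ax=b$. For the index $0$ it then follows, because the totals agree.

It remains to see that every partition into $d$-cliques contains some $\Q(x)$. Each block $B_h$ is nonempty as $d\geq3$, and by Lemma~\ref{lem:cliques} its vertices lie in exactly two $d$-cliques, namely $Q_{h-1}$ and $Q_h$. The partition thus contains exactly one of any two consecutive sets $Q_{h-1},Q_h$. So in each switch it contains either all even or all odd ones.
\end{proof}

\begin{lemma}\label{lem:width}
A linear $(q+d+2)$-expression for $G$ can be computed from $(A,b)$ in polynomial time.
\end{lemma}

\begin{proof}
We use the labels in $[q]$, a label $\bot$ that is never joined, and $d+1$ \emph{working labels}. Vertices are added one at a time, each with a working label that no other vertex currently holds. An edge between two vertices with working labels can therefore be created by a join that creates no other edge.

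First build the target cliques one after another: add the $d-1$ vertices, join them pairwise, and relabel them to their labels in $[q]$. No other vertex will receive a label in $[q]$.

Then build the switches one after another. For $h=1,\dots,2w$, do the following.
\begin{enumerate}
\item Add the vertices of $Q_h$ that are not yet present, and join all vertices of $Q_h$ pairwise.
\item Join the label of $\tau_h$ with each label in $L_i$, where $i$ is the index of $\tau_h$.
\item Relabel $\tau_h$ to $\bot$. If $h>1$, also relabel the vertices of $B_h$ to $\bot$.
\end{enumerate}
After the last round, relabel the single vertex of $B_1$ to $\bot$. During the joins of round $h$, the vertices with working labels are exactly those of $Q_h\cup B_1$. Hence $d+1$ working labels suffice, and the joins create precisely the edges of $G$. As $(A,b)$ is given in unary, $w$ is polynomial in the input length, and so is the running time.
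\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:lb}]
Let $H$ be an instance of \MCC{} with $r$ colors. Lemmas~\ref{lem:equations}, \ref{lem:equiv} and~\ref{lem:width} produce in polynomial time an equivalent instance $G$ of $d$-\Part{} with a linear $k$-expression, where
\[
k=(d-1)\bigl\lceil(4r+1)^{1/(d-1)}\bigr\rceil+d+2.
\]
This is a parameterized reduction, so $W[1]$-hardness follows from Lemma~\ref{lem:mcc}. Moreover, $k^{d-1}=\Theta(r)$ and $|V(G)|\leq|V(H)|^{\Oh(1)}$. An algorithm with running time $f(k)\cdot|V(G)|^{o(k^{d-1})}$ would thus solve \MCC{} in time $f'(r)\cdot|V(H)|^{o(r)}$ for a computable function $f'$. By Lemma~\ref{lem:mcc}, this contradicts ETH.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have reproved both bounds of Bojikian and Kratsch for every $d\geq3$. In both proofs, the exponent $k^{d-1}$ is the dimension of a vector that counts incomplete cliques by their labels. The algorithm lists the attainable vectors, and the reduction encodes a subset sum problem in them.

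The switches were needed only to leave one of two prescribed sets of tips uncovered. Finding such gadgets for other patterns may be a useful approach to the questions on packing (induced) copies of a fixed graph that are raised in~\cite{BK}.

\end{document}
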